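\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\bG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bfG}{\mathbf G}
\newcommand{\cP}{\mathcal P}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fj}{\mathfrak j}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Weight filtrations and injective dimension one]
{Weight filtrations, 1-parameter subgroups, and injective dimension one}
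\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05, 20G10, 14L30}
\keywords{weight filtrations, 1-parameter subgroups, mock injective modules,
rational cohomology}

\begin{abstract}
Let $H$ be any affine algebraic group over an algebraically closed field $k$ of
characteristic $p>0$. We embed $H$ in some $GL_n$ so that the mock injective
$H$-module $k[GL_n]$ has injective dimension at most one. Consequently, every
rational cohomology class of degree at least two is killed by tensoring with a
non-zero finite dimensional module. For smooth $H$, it follows that every
$H$-stable finite dimensional module for a normal subgroup has a multiple which
extends to $H$. All three statements fail in characteristic $0$. What survives in
degree one is measured by a monoidal functor to the modules for a canonical
geometrically reductive group scheme. For $H=\bG_a$ this group is $SL_2$, and the
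functor comes from a unique weight filtration. This gives a Jacobson--Morozov
theorem for all 1-parameter subgroups of reductive groups at all primes, and it
decides when $G/\bG_a$ is affine for an arbitrary linear algebraic group $G$.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, every finite dimensional rational module for the additive
group $\bG_a$ extends to $SL_2$. Over an algebraically closed field $k$ of
characteristic $p>0$, which we now fix, the rational $\bG_a$-modules form a wild
category of infinite cohomological dimension. We show that $SL_2$ still governs
this category, by way of a canonical filtration. We then pass to an arbitrary
affine algebraic group $H$ and prove our main theorem: \emph{there is an embedding
$H\subset GL_n$ for which $R^i\ind_H^{GL_n}=0$ for all $i\geq2$.}

Our starting point is Friedlander's paper \cite{F18}. He sought to detect rational
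injectivity by means of 1-parameter subgroups and Frobenius kernels, and found an
obstruction in the \emph{mock injective} modules, those which are injective over
every Frobenius kernel. His basic example is the restriction to $H$ of $k[G]$,
where $G\supset H$ is reductive. By a theorem of Cline, Parshall and Scott
\cite{CPS}, this is injective for a smooth $H$ exactly when $H$ is reductive.
Further examples and properties appear in \cite{HNS} and \cite{F24}. The main
theorem says that, for a suitable $G$, the basic example is only one step from
injective, however large the unipotent radical of $H$ may be.

Our theme is to study modules up to tensoring with a non-zero finite dimensional
module. For a reductive group, every extension splits after such a tensoring; this
is the mechanism behind Haboush's theorem \cite{Ha} (see also \cite{C26}). We find
that in cohomological degrees at least two the same holds for \emph{every} group.
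In degree one there is an obstruction, and we identify it. The result is a
characteristic $p$ counterpart of the pro-reductive envelope of Andr\'e, Kahn and
O'Sullivan \cite{AK}, \cite{OS}.

Several of our tools are borrowed. The homogeneous bundle $SL_2\times^{\bG_a}M$
over the punctured plane goes back to Seshadri's treatment \cite{Se} of
Weitzenb\"ock's theorem, and homogeneous fibre spaces also figure in Bunnett's
recent proof \cite{Bu} of that theorem in characteristic $p$. We claim no novelty
for extending this bundle over the origin, nor for describing equivariant bundles
by filtrations (see \cite{AP}). The tilting assertion of Theorem \ref{tilting}(2)
is the $\bG_a$ form of a conjecture of Coulembier and Flake \cite{CF} on elementary
abelian subgroups of $SL_2$, recently proved by Sherman \cite{Sh}; here we also
identify the tilting module. The main theorem rests on the vanishing theorem of
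Peskine and Szpiro \cite{PS} for determinantal ideals, whose failure in
characteristic $0$ is well known \cite{BS}. The new point is that this one case
controls all algebraic groups.

The paper is organized as follows. Theorem \ref{weight} equips every finite
dimensional $\bG_a$-module $M$ with a unique weight filtration whose associated
graded module $\gr M$ is an $SL_2$-module. This is an analogue of Deligne's
monodromy filtration \cite[1.6]{De}, with one nilpotent operator replaced by all the
divided powers. Corollary \ref{classify} classifies $\bG_a$-modules up to a tensor
factor.

In Section \ref{sec:three}, we prove that every 1-parameter subgroup of a reductive
group degenerates to a homomorphism from $SL_2$, unique up to conjugacy (Theorem
\ref{JM}). The familiar existence theorems for $SL_2$-overgroups concern elements
of order $p$ in good characteristic \cite{Te}, \cite{Mc}; a general 1-parameter
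subgroup does not extend to $SL_2$. Theorem \ref{dichotomy} treats a subgroup
$\bG_a$ of any linear algebraic group $G$. If it has such a degeneration, then
$k[G]$ has injective dimension exactly one over $\bG_a$. If not, then $k[G]$ is
injective.

Theorem \ref{flat} extends $\gr$ to a functor $J$ from the modules for any affine
group scheme $H$ to those for a geometrically reductive group scheme $H^\flat$. An
extension splits after tensoring precisely when $J$ keeps it exact (Proposition
\ref{degone}).

Section \ref{sec:five} contains the main theorem (Theorem \ref{main}) and the
killing of higher cohomology (Theorem \ref{kill}). It depends on the earlier
sections only through Lemma \ref{steinberg}. As an application, Theorem
\ref{stable} shows that stable modules for normal subgroups are always
``numerically stable'' in the sense of Parshall and Scott \cite{PaS}.

All modules are rational, and $\rep(H)$ denotes the category of finite dimensional
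$H$-modules. A linear algebraic group is smooth, and a reductive group need not be
connected. A \emph{monoidal functor} is $k$-linear and strong symmetric monoidal,
but need not be exact.

\section{Weight filtrations for the additive group $\bG_a$}
\label{sec:two}

Set $\Gamma=SL_2$ and
$$u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
h(s)=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}.$$
We identify $\bG_a$ with $U=u(\bG_a)$ and put $B=h(\bG_m)U$. Restriction from
$\Gamma$ to $B$ is fully faithful \cite[II.4.7]{J}. For $M\in\rep(\bG_a)$, write
the action of $t$ as
$$\rho_M(t)=\sum_{j\geq0}v_jt^j,$$
and let $\deg M$ be the degree of this polynomial. Thus $\deg M<d$ means that
$M=M_{<d}$ for the degree filtration of \cite{F18}.

\begin{defn}
Let $\{W^i\}_{i\in\mathbb Z}$ be a decreasing filtration of $M\in\rep(\bG_a)$, with
$W^i=M$ for $i\ll0$ and $W^i=0$ for $i\gg0$, such that $v_jW^i\subset W^{i+2j}$ for
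all $i,j$. Then $\gr M=\bigoplus W^i/W^{i+1}$ is a $B$-module: $h(s)$ acts on
$\gr^iM$ by $s^i$, and $v_j$ acts by the induced maps $\gr^iM\to\gr^{i+2j}M$. We call
$\{W^i\}$ a {\bf weight filtration} if this action of $B$ extends to $\Gamma$.
\end{defn}

For a $\Gamma$-module, the sums of the weight spaces of weight $\geq i$ form such a
filtration. The next theorem shows that every $\bG_a$-module has one.

\begin{thm}
\label{weight}
Every $M\in\rep(\bG_a)$ has a unique weight filtration, and it is preserved by all
maps of $\bG_a$-modules. The resulting functor
$$\gr:\rep(\bG_a)\to\rep(SL_2)$$
is monoidal, and its composition with restriction from $SL_2$ is the identity.
\end{thm}

\begin{proof}
Let $f:M\to M'$ be a non-zero map of $\bG_a$-modules carrying weight filtrations.
Let $d$ be the largest integer with $f(W^iM)\subset W^{i+d}M'$ for all $i$. Then $f$
induces a non-zero $U$-invariant vector of weight $d$ in the $\Gamma$-module
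$\Hom_k(\gr M,\gr M')$. Such a vector has dominant weight, so $d\geq0$ and $f$
preserves the filtrations. Taking $f=\id$ gives uniqueness. The tensor product of
two weight filtrations is a weight filtration, since
$v_j(m\otimes m')=\sum_iv_im\otimes v_{j-i}m'$. It remains to prove existence.

The first column $(a,c)$ of a matrix identifies $\Gamma/U$ with $\bA^2\setminus0$.
Put $A=k[a,c]$ and
$$I(M)=\ind_U^\Gamma M=\{f:\Gamma\to M\ :\ f(gu(t))=\rho_M(-t)f(g)\}.$$
This is the $A$-module of sections of the bundle $\Gamma\times^UM$. The direct image
of a vector bundle from $\bA^2\setminus0$ to $\bA^2$ is coherent and reflexive,
hence locally free \cite{Ho}. Therefore $I(M)$ is a finitely generated projective
$A$-module. Moreover,
\begin{equation}
\label{monoidal}
I(M)\otimes_AI(M')\ \simeq\ I(M\otimes M'),
\end{equation}
because the natural map is an isomorphism away from the origin.

The ideal $(c)$ is $B$-stable. The map $s\mapsto h(s)$ is a section of
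$\Gamma\to\Gamma/U$ over the punctured axis $c=0$. So $f\mapsto f(h(s))$ identifies
$I(M)/cI(M)$ with a $k[s]$-lattice $\Lambda\subset M[s,s^{-1}]$. We have
$$(h(z)f)(h(s))=f(h(s/z)),\qquad (u(t)f)(h(s))=\rho_M(s^{-2}t)f(h(s)).$$
By the first formula, $\Lambda=\bigoplus_iW^is^{-i}$ for a finite decreasing
filtration $\{W^i\}$ of $M$. By the second, $v_jW^i\subset W^{i+2j}$, and there are
isomorphisms of $B$-modules
\begin{equation}
\label{fibre}
\gr M\ \simeq\ \Lambda/s\Lambda\ \simeq\ I(M)/(a,c)I(M).
\end{equation}
The last of these is a $\Gamma$-module.
\end{proof}

\begin{ex}
\label{nonext}
Let $q=p^r>2$. Let $M$ have basis $e_q,e_0,e_{-q}$, with $e_q$ invariant and
$$\rho_M(t)e_0=e_0+te_q,\qquad \rho_M(t)e_{-q}=e_{-q}+t^qe_q.$$
The subscripts define the weight filtration, and $\gr M=k\oplus(k^2)^{(r)}$. The
operator $v_1$ vanishes on $\gr M$ but not on $M$. Hence $M$ does not extend to
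$SL_2$.
\end{ex}

The character of $\gr M$ can be read from the matrix $\rho_M(t)$. Put
$\mathcal O=k[[t^{-1}]]$. The {\bf exponents} of $M$ are the integers
$d_1\geq\dots\geq d_n$ with
$$\rho_M(t)\ \in\ GL_n(\mathcal O)\cdot
\mathrm{diag}(t^{d_1},\dots,t^{d_n})\cdot GL_n(\mathcal O).$$
In particular, $d_1=\deg M$.

\begin{prop}
\label{exponents}
The exponents of $M$ are the weights of $\gr M$, counted with multiplicity.
\end{prop}

\begin{proof}
Split the weight filtration so as to identify the vector spaces $M$ and $\gr M$. Let
$\phi:\Gamma\to GL(M)$ be the action on $\gr M$, and put $\lambda=\phi(h(s))$. Then
$\gamma(s)=\lambda\rho_M(s^{-2})\lambda^{-1}$ is polynomial in $s$, with
$\gamma(0)=\phi(u(1))$.

For $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have
$u(1)w^{-1}\in U^-U$, where $U^-$ is the opposite root subgroup. So
$\gamma(0)\phi(w)^{-1}$ lies in the open cell of $GL(M)$ defined by the grading.
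Hence $\gamma(s)\phi(w)^{-1}=xy$ with $x,y\in GL_n(k[[s]])$, where $x-1$ lowers
weights and $y$ does not lower them. Thus
$$\rho_M(s^{-2})=(\lambda^{-1}x\lambda)\cdot\lambda^{-2}\cdot
(\lambda y\lambda^{-1})\phi(w).$$
Both outer factors lie in $GL_n(k[[s]])$, and $\lambda^{-2}=\phi(h(t))$ for
$t=s^{-2}$. Elementary divisors are compatible with the extension
$\mathcal O\subset k[[s]]$, so the claim follows.
\end{proof}

Recall that a $\Gamma$-module is tilting if it has both a good filtration and a Weyl
filtration. Tilting modules are closed under tensor products, are determined by
their characters, and have no non-split extensions among themselves \cite[II.E]{J}.
The Steinberg module $St_r=L(p^r-1)$ restricts to the $\bG_a$-module
$k[T]_{<p^r}\subset k[\bG_a]$.

\begin{thm}
\label{tilting}
Let $M\in\rep(\bG_a)$.
\begin{enumerate}
\item If $\gr M$ is tilting, there is an isomorphism of $\bG_a$-modules
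$\sigma:\gr M\to M$ with $\gr\sigma=\id$.
\item If $\deg M<p^{r+1}$, then $\gr M\otimes St_r$ is tilting, and
$M\otimes St_r\simeq\gr M\otimes St_r$ as $\bG_a$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
Put $N=\gr M$ and let $\Lambda$ be as in (\ref{fibre}). The $B$-module
$s^n\Lambda/s^{n+1}\Lambda$ is $N\otimes k_{-n}$, where $k_{-n}$ has weight $-n$. If
$N$ is tilting, then Kempf's vanishing theorem gives
$$\Ext^1_B(N,N\otimes k_{-n})=\Ext^1_\Gamma(N,N\otimes H^0(n))=0\qquad(n\geq0),$$
because $N$ has a Weyl filtration and $N\otimes H^0(n)$ has a good filtration
\cite[II.4]{J}. So $\id_N$ lifts to a $B$-map $N\to\Lambda/s^n\Lambda$ for every $n$.

Take $n$ so large that every weight of $s^n\Lambda$ is less than every weight of
$N$. Then this map lifts uniquely to a weight preserving map
$\tilde\sigma:N\to\Lambda$. Each $v_j\tilde\sigma-\tilde\sigma v_j$ takes values in
$s^n\Lambda$ and does not lower weights, so it vanishes. Setting $s=1$, we obtain a
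$\bG_a$-map $\sigma:N\to M$ with $\gr\sigma=\id$. This proves (1).

For (2), it suffices by (1) and Proposition \ref{exponents} to know that
$L(m)\otimes St_r$ is tilting for $m<p^{r+1}$. This is known (see \cite{BEO}); we
recall the induction. It is clear for $r=0$. For $r>0$, write $m=m_0+pm'$ with
$0\leq m_0<p$. Then
$$L(m)\otimes St_r=L(m_0)\otimes St_1\otimes(L(m')\otimes St_{r-1})^{(1)}.$$
Finally, $St_1\otimes Q^{(1)}$ is tilting whenever $Q$ is, since
$St_1\otimes H^0(n)^{(1)}\simeq H^0(p-1+pn)$ \cite[II.3.19]{J}.
\end{proof}

\begin{cor}
\label{classify}
Two modules $M,M'\in\rep(\bG_a)$ satisfy $M\otimes S\simeq M'\otimes S$ for some
non-zero $S\in\rep(\bG_a)$ if and only if they have the same exponents. In that
case one may take $S=k[T]_{<p^r}$ for any $r$ with $\deg M<p^{r+1}$.
\end{cor}

\begin{proof}
Given $S$, apply $\gr$ and cancel the character of $\gr S$ in $\mathbb Z[x,x^{-1}]$.
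Conversely, equal exponents give tilting modules with equal characters in Theorem
\ref{tilting}(2).
\end{proof}

\section{1-parameter subgroups and rational injectivity}
\label{sec:three}

For a closed subgroup scheme $H$ of a linear algebraic group $G$ and an $H$-module
$X$, we have
$$H^i(H,X\otimes k[G])\ \simeq\ R^i\ind_H^GX\ \simeq\ H^i(G/H,\mathcal L(X)),$$
where $\mathcal L(X)$ is the associated quasi-coherent sheaf \cite[I.4.10, I.5.12]{J}.
The $H$-module $k[G]$ has injective dimension $\leq n$ exactly when these groups
vanish for all $X$ and all $i>n$. It is injective if and only if $G/H$ is affine.
For $G$ reductive and $H$ smooth, this holds if and only if $H$ is reductive
\cite{CPS}.

\begin{defn}
Let $M,N\in\rep(H)$. A class $\alpha\in\Ext^i_H(M,N)$ is {\bf tensor trivial} if
$\alpha\otimes\id_S=0$ in $\Ext^i_H(M\otimes S,N\otimes S)$ for some non-zero
$S\in\rep(H)$. A short exact sequence is {\bf tensor split} if its class is tensor
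trivial.
\end{defn}

With $X=\Hom_k(M,N)$, the condition says that $\alpha\in H^i(H,X)$ maps to zero in
$H^i(H,X\otimes\End_kS)$. The following lemma is the usual argument with Steinberg
modules, in the form we need.

\begin{lemma}
\label{steinberg}
Let $G$ be a finite product of general linear groups.
\begin{enumerate}
\item Every short exact sequence in $\rep(G)$ is tensor split.
\item Let $H\subset G$ and $X\in\rep(H)$. If $\alpha\in H^i(H,X)$ maps to zero in
$H^i(H,X\otimes k[G])$, then $\alpha$ is tensor trivial.
\end{enumerate}
In particular, every short exact sequence in $\rep(H)$ is tensor split if $H$ is
reductive.
\end{lemma}

\begin{proof}
Choose a weight $\varrho$ of $G$ with value $1$ on each simple coroot, and put
$S=H^0((p^r-1)\varrho)$. This is a simple Weyl module. Given $Y\in\rep(G)$, the module
$Y\otimes S$ is induced from the module $Y\otimes(p^r-1)\varrho$ for a Borel
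subgroup. All weights of the latter are dominant for $r\gg0$, and then $Y\otimes S$
has a good filtration by Kempf's theorem. So $\Ext^1_G(S,Y\otimes S)=0$, which proves
(1).

In (2), $\alpha$ already vanishes in $H^i(H,X\otimes V)$ for a finite dimensional
$G$-submodule $V\subset k[G]$ containing $1$. By (1), the inclusion $S\to V\otimes S$
has a retraction for some non-zero $S$. This retraction is a $G$-map $V\to\End_kS$
sending $1$ to $\id_S$, so $\alpha\otimes\id_S=0$. If $H$ is reductive, then $k[G]$
is injective over $H$, and (2) applies to every class of positive degree.
\end{proof}

Example \ref{nonext} shows that a 1-parameter subgroup of $GL_n$ need not extend to
$SL_2$. The appropriate substitute is the following.

\begin{defn}
A 1-parameter subgroup $\psi:\bG_a\to G$ {\bf degenerates} to a homomorphism
$\phi:SL_2\to G$ if, with $\lambda=\phi\circ h$, the morphism
$$(s,t)\ \mapsto\ \lambda(s)\,\psi(s^{-2}t)\,\lambda(s)^{-1}$$
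extends to $\bA^2\to G$ and takes the value $\phi(u(t))$ at $s=0$.
\end{defn}

Let $G$ be any linear algebraic group, and fix $\psi:\bG_a\to G$. Let $\cP^\circ$ be
the quotient of $\Gamma\times G$ by the relation
$[\gamma u(t),g]=[\gamma,\psi(t)g]$. It is a $\Gamma$-equivariant right $G$-torsor
over $\bA^2\setminus0$. Its ring of functions is $R=I(k[G])$, where $\bG_a$ acts on
$k[G]$ by left translation through $\psi$. Put $\cP=\Spec R$, and let $\cP_0$ be the
fibre of $\cP\to\bA^2$ over the origin. Thus $\cP\setminus\cP_0=\cP^\circ$.

\begin{thm}
\label{JM}
The following conditions on $\psi:\bG_a\to G$ are equivalent.
\begin{enumerate}
\item $\psi$ degenerates to a homomorphism $\phi:SL_2\to G$.
\item $\cP_0$ is non-empty.
\item $\cP\to\bA^2$ is a $G$-torsor.
\end{enumerate}
When they hold, $\phi$ is unique up to conjugation by $G(k)$. They hold for every
$\psi$ if $G$ is reductive.
\end{thm}

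\begin{proof}
The functor $I$ commutes with filtered unions. So $R$ is flat over $A$, and
(\ref{fibre}) gives
$$k[\cP_0]=\varinjlim_V\ \gr(\psi^*V),$$
where $V$ runs over the finite dimensional $G$-submodules of $k[G]$ containing $1$.
Hence (2) holds if each map $k=\gr k\to\gr(\psi^*V)$ is injective. For reductive $G$
this is so, because $k\to V$ is tensor split and $\gr$ is monoidal and preserves
dimensions.

Assume (1), and let $V\in\rep(G)$. The filtration of $\psi^*V$ by $\lambda$-weights
$\geq i$ is a weight filtration. It gives a natural monoidal isomorphism
$\gr(\psi^*V)\simeq\phi^*V$, and (2) follows. If $\psi$ also degenerates to $\phi'$,
we obtain a monoidal isomorphism $\phi^*\simeq\phi'^*$. By Tannaka duality, this is an
element of $G(k)$ conjugating $\phi$ to $\phi'$.

The map $(g,g')\mapsto(g,gg')$ and (\ref{monoidal}) show that the action map
$\cP\times G\to\cP\times_{\bA^2}\cP$ is an isomorphism. Under (2), $\cP$ is
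faithfully flat over $\bA^2$, so (3) holds.

Assume (3), so that $\cP$ is smooth over $\bA^2$. Choose $y\in\cP_0(k)$, and define a
homomorphism $\phi$ by $\gamma y=y\phi(\gamma)$. Put $\lambda=\phi\circ h$. Let $\cP'$
be the restriction of $\cP$ to the axis $\Spec k[s]$ given by $c=0$. The action
$x\mapsto h(z)x\lambda(z)^{-1}$ of $\bG_m$ on $\cP'$ fixes $y$ and covers the scaling
action on the axis. By smoothness and the linear reductivity of $\bG_m$, evaluation at
$y$ lifts to compatible maps of graded $k[s]$-algebras $k[\cP']\to k[s]/(s^n)$. Their
limit sends homogeneous elements to monomials, so it takes values in $k[s]$. It is
thus an equivariant section $\tau$ of $\cP'$ through $y$.

After translating $y$ and $\tau$ by an element of $G(k)$, which conjugates $\phi$, we
may assume $\tau(1)=[1,1]$. Then $\tau(s)=[h(s),\lambda(s)^{-1}]$ for $s\neq0$. Define
$\theta:\bA^2\to G$ by $u(t)\tau(s)=\tau(s)\theta(s,t)$. We find that
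$\theta(0,t)=\phi(u(t))$, and that
$\theta(s,t)=\lambda(s)\psi(s^{-2}t)\lambda(s)^{-1}$ for $s\neq0$. This is (1).
\end{proof}

The same condition decides rational injectivity along a 1-parameter subgroup. Recall
that $\bG_a$ itself has infinite cohomological dimension.

\begin{thm}
\label{dichotomy}
Let $G$ be a linear algebraic group and $\psi:\bG_a\to G$ a closed embedding.
\begin{enumerate}
\item If $\psi$ does not degenerate to a homomorphism $SL_2\to G$, then
$G/\psi(\bG_a)$ is affine and $k[G]$ is an injective $\bG_a$-module.
\item If it does, then $G/\psi(\bG_a)$ has coherent cohomological dimension one and
the $\bG_a$-module $k[G]$ has injective dimension one.
\end{enumerate}
\end{thm}

\begin{proof}
The variety $\cP^\circ$ is a $\Gamma$-torsor over $X=\psi(\bG_a)\backslash G$. In case
(1), $\cP^\circ=\cP$ is affine. Since $\Gamma$ is reductive, its categorical quotient
$X$ is affine \cite[Appendix 1C]{MFK}.

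In case (2), $\cP^\circ$ is the complement of a non-empty closed subset of
codimension two in the smooth affine variety $\cP$. So neither $\cP^\circ$ nor $X$ is
affine, and both dimensions are at least one. We must show that quasi-coherent
sheaves on $X$ have no cohomology in degrees $\geq2$.

A faithful $G$-module has positive degree over $\bG_a$, so $\phi$ is non-trivial by
Proposition \ref{exponents}. Hence $\ker\phi$ is finite. This kernel is the stabilizer
in $\Gamma$ of each point of $\cP_0$. Thus all $\Gamma$-orbits in $\cP$ have dimension
$3$, and so they are closed. Put $D=R^\Gamma$, a normal finitely generated algebra. By
\cite[Appendix 1C]{MFK}, the closed fibres of the surjection $\cP\to\Spec D$ are the
orbits, the image of $\cP_0$ is a closed set $V(\fj)$, and
$X=\Spec D\setminus V(\fj)$. The ideals $\fj R$ and $(a,c)R$ have the same radical.

It suffices to prove that the local cohomology functors $H^n_\fj$ vanish on
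$D$-modules for $n\geq3$. Suppose not, and take the largest $n$ with $H^n_\fj\neq0$.
This functor is right exact and commutes with sums, so it is
$H^n_\fj(D)\otimes_D(-)$. Choose a maximal ideal $\mathfrak m$ in the support of
$H^n_\fj(D)$ and a point of $\cP_0(k)$ above it. Let $\hat D\to\hat R$ be the map of
completed local rings. Then $\hat D$ is a domain, $\dim\hat R=\dim\hat D+3$, and
$\dim\hat R/\mathfrak m\hat R=3$.

Let $R'$ be the quotient of $\hat R$ by three elements lifting a system of parameters
of $\hat R/\mathfrak m\hat R$. By completeness, $R'$ is a finite $\hat D$-module. It is
faithful, since $\dim R'\geq\dim\hat D$. By Gruson's theorem \cite{Va}, the tensor
product of a non-zero module with a finite faithful module is non-zero. Hence
$$0\ \neq\ H^n_\fj(\hat D)\otimes_{\hat D}R'\ =\ H^n_\fj(R')\ =\ H^n_{(a,c)}(R').$$
This is impossible for $n\geq3$.
\end{proof}

\section{Tensor split extensions and the functor $J$}
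\label{sec:four}

We now construct the analogue of $\gr$ for an arbitrary group. The idea of passing to
a simple quotient of an equivariant algebra is O'Sullivan's \cite{OS}. Lemma
\ref{steinberg} will replace the complete reducibility available to him.

\begin{thm}
\label{flat}
Let $H$ be an affine group scheme over $k$. There are an affine group scheme
$H^\flat$ and a dimension preserving monoidal functor $J:\rep(H)\to\rep(H^\flat)$ with
the following properties.
\begin{enumerate}
\item[(a)] Every object of $\rep(H^\flat)$ is a quotient of some $J(M)$.
\item[(b)] For every map $f:J(M)\to J(N)$ there are a non-zero $S\in\rep(H)$ and a map
$g:M\otimes S\to N\otimes S$ with $J(g)=f\otimes\id$.
\item[(c)] Every short exact sequence in $\rep(H^\flat)$ splits after tensoring with
$J(S)$ for some non-zero $S\in\rep(H)$.
\end{enumerate}
The pair $(\rep(H^\flat),J)$ is unique up to monoidal equivalence, and $H^\flat$ is
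geometrically reductive.
\end{thm}

\begin{proof}
Let $\bfG=\prod GL(V)$, with one factor for each isomorphism class in $\rep(H)$. Every
object of $\rep(H)$ is restricted from $\bfG$. Lemma \ref{steinberg}(1) holds for
$\bfG$, since each finite dimensional module factors through a finite product. It has
the following consequence.
\begin{enumerate}
\item[$(*)$] Let $Y\to Y'$ be a surjection of $\bfG$-modules and $f:M\to Y'$ a map with
$M\in\rep(\bfG)$. Then $f\otimes\id_S$ lifts to $M\otimes S\to Y\otimes S$ for some
non-zero $S\in\rep(\bfG)$.
\end{enumerate}
Indeed, some finite dimensional submodule of $Y\times_{Y'}M$ maps onto $M$, and this
surjection is tensor split.

Put $R=\ind_H^{\bfG}k$, a commutative $\bfG$-algebra with $R^\bfG=k$. For
$M,N\in\rep(\bfG)$ we have
$$\Hom_H(M,N)=\Hom_\bfG(M,R\otimes N).$$
So specialization along the evaluation map $R\to k$ identifies the monoidal category
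of equivariant $R$-modules of the form $R\otimes M$ with $\rep(H)$.

Suppose that proper $\bfG$-stable ideals $\mathfrak a,\mathfrak b$ have sum $R$.
Applying $(*)$ to $\mathfrak a\oplus\mathfrak b\to R$, we find equivariant
endomorphisms $x,y$ of some $R\otimes S\neq0$ with $x+y=1$, whose entries lie in
$\mathfrak a$ and $\mathfrak b$ respectively. Then $\det x\in\mathfrak a^\bfG=0$,
whereas $\det x\equiv1$ modulo $\mathfrak b$. This is absurd. So $R$ has a unique
maximal $\bfG$-stable ideal; let $C$ be the quotient by it. The ring $C^\bfG$ is a
field. For $z\in C^\bfG$, some $z\cdot\id_S$ lifts by $(*)$ to an equivariant
endomorphism of $R\otimes S$. Taking determinants gives $z^{\dim S}\in k$. Hence
$C^\bfG=k$.

Let $\mathcal C$ be the category of finitely generated $\bfG$-equivariant $C$-modules.
The Fitting ideals of such a module are $\bfG$-stable, so each is $0$ or $C$. The
module is therefore projective of constant rank. It follows that $\mathcal C$ is
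abelian and rigid, with a fibre functor over any residue field of $C$. By a theorem of
Deligne, every Tannakian category over an algebraically closed field is neutral
\cite[\S6.4]{C20}. So $\mathcal C=\rep(H^\flat)$ for some affine group scheme
$H^\flat$. Define $J$ by base change along $R\to C$, so that $J(M)=C\otimes M$.

Property (a) is clear. Property (b) is $(*)$ applied to $R\otimes N\to C\otimes N$. If
$Y\to Y'$ is a surjection in $\mathcal C$, then $\Hom_C(Y',Y)\to\Hom_C(Y',Y')$ is
surjective. Applying $(*)$ to the invariant element $\id_{Y'}$ gives (c).

Let $Y\to k$ be a surjection in $\rep(H^\flat)$. By (c), there are a module $S'\neq0$
and an invariant element of $Y\otimes\End_kS'$ which maps to $\id_{S'}$. Its
determinant is an invariant of $\mathrm{Sym}^{\dim S'}(Y)$ which maps to $1$. Thus
$H^\flat$ is geometrically reductive.

Finally, let $J':\rep(H)\to\rep(K)$ be another functor as in the theorem. Let $F$ be
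its composition with restriction from $\bfG$. Exact sequences in $\rep(\bfG)$ are
tensor split, so $F$ is exact. Extend $F$ to all modules and let $F_*$ be its right
adjoint. This commutes with filtered colimits and satisfies
$F_*(Y\otimes FS)=F_*Y\otimes S$. So $F_*$ is exact by (c), and faithful by (a). By the
Barr--Beck theorem, $F_*$ identifies the monoidal category of $K$-modules with that of
equivariant modules over $C'=F_*k$, and $F$ with $C'\otimes(-)$. The unit object is
simple, so $C'$ has no proper non-zero $\bfG$-stable ideal. The maps
$$\Hom_\bfG(M,R\otimes N)=\Hom_H(M,N)\ \xrightarrow{\ J'\ }\ \Hom_\bfG(M,C'\otimes N)$$
are natural and respect tensor products and duals. They therefore come from a map of
$\bfG$-algebras $R\to C'$. By (b), its image contains every finite dimensional
submodule of $C'$. Hence $C'=C$ and $J'\simeq J$.
\end{proof}

\begin{ex}
If $H$ is reductive, then $H^\flat=H$ and $J=\id$, by Lemma \ref{steinberg}. For the
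additive group,
$$\bG_a^\flat=SL_2,\qquad J=\gr.$$
Indeed, (a) follows from Theorem \ref{weight}. Properties (b) and (c) follow from
Theorem \ref{tilting}, on taking $S=St_r$ with $r\gg0$.
\end{ex}

The functor $J$ is the exact obstruction to tensor triviality in degree one.

\begin{prop}
\label{degone}
A short exact sequence in $\rep(H)$ is tensor split if and only if its image under $J$
is exact. Moreover, if $J(M)$ and $J(N)$ have the same composition factors, then
$M\otimes S\simeq N\otimes S$ for some non-zero $S\in\rep(H)$.
\end{prop}

\begin{proof}
If a sequence is split by $S\neq0$, then its image under $J$ becomes split exact after
tensoring with $J(S)\neq0$. So that image is exact.

An endomorphism $e$ is invertible if $J(e)$ is: by Fitting's lemma, $e$ would otherwise
be nilpotent on a non-zero summand, and $J$ kills no non-zero module. Now let
$\pi:M\to M''$ be a map with $J(\pi)$ surjective. By (c) and (b), there are $S\neq0$ and
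$g:M''\otimes S\to M\otimes S$ with $J((\pi\otimes\id)g)=\id$. So $(\pi\otimes\id)g$ is
invertible, and $\pi\otimes\id$ splits.

In the last assertion, repeated use of (c) gives an isomorphism
$J(M\otimes S)\simeq J(N\otimes S)$. By (b), this isomorphism and its inverse both lift
after a further tensoring. Both composites of the lifts are invertible, by the
observation above.
\end{proof}

\section{Mock injectives of injective dimension one and higher cohomology}
\label{sec:five}

We turn to degrees at least two, where no obstruction remains. We need the following
special case of the theorem of Peskine and Szpiro \cite[III.4.1]{PS}. Its proof shows
where the characteristic enters.

\begin{prop}
\label{minors}
Let $\Sigma$ be the variety of injective linear maps $k^N\to k^{N+1}$. Then
$H^i(\Sigma,\mathcal F)=0$ for every quasi-coherent sheaf $\mathcal F$ and every
$i\geq2$.
\end{prop}

\begin{proof}
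We may assume $N\geq1$. Then $\Sigma=\Spec R\setminus V(\mathfrak a)$, where $R$ is the
polynomial ring on the matrix entries and $\mathfrak a$ is the ideal of maximal minors.
By the Hilbert--Burch theorem, $R/\mathfrak a$ has projective dimension $2$. The
Frobenius map of $R$ is flat, so the same holds for the quotients by the Frobenius
powers $\mathfrak a^{[p^e]}$. These are cofinal with the ordinary powers. Hence
$$H^j_{\mathfrak a}(Y)=\varinjlim_e\Ext^j_R(R/\mathfrak a^{[p^e]},Y)=0\qquad(j\geq3)$$
for every $R$-module $Y$. Now $\mathcal F$ is the restriction of the sheaf attached to
some $Y$, and $H^i(\Sigma,\mathcal F)=H^{i+1}_{\mathfrak a}(Y)$ for $i\geq1$.
\end{proof}

To prove the main theorem, we find a homogeneous space with stabilizer $H$ which is
affine over $\Sigma$.

\begin{thm}
\label{main}
Let $H$ be an affine group scheme of finite type over $k$.
\begin{enumerate}
\item There is a closed embedding of $H$ in a product $G=GL(V_0)\times GL(W_0)$ such
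that $H^i(G/H,\mathcal F)=0$ for every quasi-coherent sheaf $\mathcal F$ and every
$i\geq2$.
\item Let $V\in\rep(H)$ have $V_0\oplus W_0$ as a direct summand. Then the $H$-module
$k[GL(V)]$ has injective dimension at most one. Equivalently,
$$R^i\ind_H^{GL(V)}=0\quad\text{for all } i\geq2.$$
If $H$ is smooth and not reductive, the injective dimension is exactly one.
\end{enumerate}
\end{thm}

\begin{proof}
Start with any closed embedding $H\subset G_0=GL(V_0)$. By Chevalley's theorem,
$Y=G_0/H$ is an orbit in the projective space of some $G_0$-module. Let $\bar Y$ be its
closure. Let $W$ be the $G_0$-module of forms of degree $d$ on this projective space
which vanish on $\bar Y\setminus Y$. For $d\gg0$, the affine open sets
$$Y_w=\{y\in\bar Y:w(y)\neq0\},\qquad w\in W,$$
lie in $Y$ and cover it. So
$$y\ \mapsto\ W_y=\{w\in W:w(y)=0\}$$
is a $G_0$-equivariant morphism from $Y$ to the projective space $\mathbb P$ of
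hyperplanes in $W$. This morphism is affine, since $Y_w$ is the preimage of the affine
open set of hyperplanes which do not contain $w$.

Let $W_0$ be the hyperplane attached to the base point of $Y$. It is an $H$-submodule
of $W$. Embed $H$ diagonally in $G=G_0\times GL(W_0)$. The map
$$(g,\gamma)\ \mapsto\ (gH,\ g\circ\gamma^{-1}:W_0\to W)$$
identifies $G/H$ with the $GL(W_0)$-torsor over $Y$ of isomorphisms $W_0\simeq W_y$.
In other words,
$$G/H\ \simeq\ Y\times_{\mathbb P}\Sigma,$$
where $\Sigma$ is the variety of injective maps $W_0\to W$ and $\Sigma\to\mathbb P$
takes the image. Hence $G/H\to\Sigma$ is affine, and (1) follows from Proposition
\ref{minors}.

For (2), write $V=V_0\oplus W_0\oplus V'$ and put $G'=G\times GL(V')$, so that
$H\subset G'\subset GL(V)$. Since $G'$ is reductive, $k[GL(V)]$ is an injective
$G'$-module. It is thus a summand of a direct sum of copies of
$k[G']=k[G]\otimes k[GL(V')]$. By (1), $H^i(H,X\otimes k[G])=0$ for $i\geq2$ and every
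$H$-module $X$. So the same holds with $k[GL(V)]$ in place of $k[G]$. The last
assertion follows from \cite{CPS}.
\end{proof}

\begin{ex}
The choice of embedding matters, although Theorem \ref{dichotomy} shows that it does
not for $H=\bG_a$. Let $H$ be the unipotent radical of a Borel subgroup $B_G$ of a
connected reductive group $G$. Then $G/H\to G/B_G$ is affine, and
$H^i(G/H,\mathcal O)=\bigoplus_\mu H^i(G/B_G,\mathcal L(\mu))$, the sum being over all
weights. This is non-zero for $i=\dim G/B_G$. So $k[G]$ has injective dimension
$\dim H$.
\end{ex}

We deduce a form of Haboush's theorem which holds for all groups.

\begin{thm}
\label{kill}
Let $H$ be an affine group scheme over $k$, and let $M,N\in\rep(H)$. Every class in
$\Ext^i_H(M,N)$ with $i\geq2$ is tensor trivial.
\end{thm}

\begin{proof}
A Hochschild cocycle involves only finitely many elements of $k[H]$. So the class is
inflated from a quotient of finite type, and we may assume that $H$ is of finite type.
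Take $G$ as in Theorem \ref{main}(1). Then $H^i(H,\Hom_k(M,N)\otimes k[G])=0$, and Lemma
\ref{steinberg}(2) applies.
\end{proof}

\begin{cor}
Let $C$ be a bounded complex in $\rep(H)$. For some non-zero $S\in\rep(H)$, the complex
$C\otimes S$ is isomorphic to $\bigoplus_iH^i(C)\otimes S[-i]$ in the derived category.
\end{cor}

\begin{proof}
Let $H^n(C)$ be the top cohomology module. By induction, we may assume after tensoring
that $\tau_{<n}C$ is the sum of its shifted cohomology modules. The connecting map
$H^n(C)[-n]\to(\tau_{<n}C)[1]$ then has finitely many components, all of degree at
least two. Tensor with the product of modules which kill them.
\end{proof}

\begin{remark}
In characteristic $0$, the trace splits $k\to\End_kS$, so no non-zero class is tensor
trivial. Likewise $k$ is then a summand of $k[GL_n]$, whose injective dimension over a
subgroup $\bG_a^m$ is therefore $m$.

The proofs also apply to any quasi-projective variety $Y$ over our field $k$. As above,
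there is an affine morphism $Y\to\mathbb P$. The pull-back of $\Sigma$ is a
$GL_N$-torsor over $Y$ whose total space has no quasi-coherent cohomology in degrees
$\geq2$. By the proof of Lemma \ref{steinberg}(2), each class in $H^i(Y,\mathcal F)$ with
$\mathcal F$ quasi-coherent and $i\geq2$ vanishes in
$H^i(Y,\mathcal F\otimes\mathcal End\,\mathcal S)$ for some vector bundle $\mathcal S$ of
positive rank.
\end{remark}

Our main application is to Clifford theory. Let $N$ be a normal subgroup scheme of a
linear algebraic group $H$. An $N$-module $Q$ is \emph{stable} if it is isomorphic to
its twist by each element of $H(k)$. It is \emph{numerically stable} if $Q^{\oplus n}$
extends to $H$ for some $n\geq1$. Following work of Cline and of Donkin \cite{Do},
Parshall and Scott established numerical stability for the projective indecomposable
modules of Frobenius kernels of reductive groups, and developed a general obstruction
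theory; see \cite{PaS}. The strategy of killing obstructions by tensoring is taken from
these works. Theorem \ref{kill} shows that it always succeeds.

\begin{thm}
\label{stable}
Let $H$ be any linear algebraic group over $k$ and $N$ a normal subgroup scheme. Every
stable finite dimensional $N$-module is numerically stable.
\end{thm}

\begin{proof}
Let $\rho:N\to GL(Q)$ be stable, with $Q\neq0$. Put $E=\End_N(Q)$, with radical $\fr$.
Let $\tilde H\subset H\times GL(Q)$ be the group scheme of pairs $(x,f)$ satisfying
$f\rho(y)f^{-1}=\rho(xyx^{-1})$ for all $y$ in $N$. The projection $\tilde H\to H$ is
surjective on $k$-points and has smooth kernel $E^\times$, so $\tilde H$ is smooth. The
graph of $\rho$ is a normal subgroup scheme. The quotient $\tilde L$ by this graph is a
smooth extension of $L=H/N$ by $E^\times$. It acts on $E$ by conjugation, preserving
each $\fr^j$.

Call a finite dimensional left $E$-module $P$ \emph{compatible} if it carries an action
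of $\tilde L$ such that $\ell(em)=\ell(e)\ell(m)$ and such that $E^\times\subset\tilde L$
acts through the module structure. For such $P$, the subgroup $E^\times$ acts trivially
on the $\tilde H$-module $\Hom_E(P,Q)$, which is therefore an $H$-module. If
$P\simeq E^n$, its restriction to $N$ is $Q^{\oplus n}$. Since $\fr$ is nilpotent, it
suffices to construct, for each $j\geq1$, a non-zero compatible module which is free
over $E/\fr^j$.

Let $j=1$. The group $D=(E/\fr)^\times$ is normal in $L'=\tilde L/(1+\fr)$. So $L'/D$
is affine, and every finite dimensional $D$-module embeds in a finite dimensional
$L'$-module \cite{CPS}. Embed $E/\fr$ in this way. In the ambient module, let $P$ be the
sum of all $D$-submodules isomorphic to simple $E$-modules. Then $P$ is $L'$-stable and
compatible, and it contains every simple $E$-module. It is a direct sum of compatible
modules indexed by the $L'(k)$-orbits of simple $E$-modules. Dimensions and
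multiplicities are constant along each orbit. So a sum of suitable multiples of these
summands is free over $E/\fr$.

Now let $P$ be compatible and free over $E/\fr^j$. Let $F$ be a free
$E/\fr^{j+1}$-module with $F/\fr^jF=P$. Consider the group scheme $\mathcal G$ of pairs
$(\ell,g)\in\tilde L\times GL(F)$ such that $g(em)=\ell(e)g(m)$ and $g$ lifts the action
of $\ell$ on $P$. Lifting the images of a basis gives a section of
$\mathcal G\to\tilde L$ as a map of schemes. The kernel is $1+X$, where
$X=\Hom_E(F,\fr^jF)$; it is a vector group because $j\geq1$.

The diagonal copy of $E^\times$ is normal in $\mathcal G$, and $\mathcal G/E^\times$ is
an extension of $L$ by the $L$-module $X$. As $L$ is affine, this extension has a
section as a map of schemes. So it is classified by some $\alpha\in H^2(L,X)$. If
$\alpha=0$, a splitting makes $F$ compatible.

For $S\in\rep(L)$, replace $P$ and $F$ by $P\otimes S$ and $F\otimes S$. The map
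$(\ell,g)\mapsto(\ell,g\otimes\ell)$ is a morphism between the two extensions, inducing
$x\mapsto x\otimes\id_S$ on their kernels. Hence the new class is
$\alpha\otimes\id_S\in H^2(L,X\otimes\End_kS)$. By Theorem \ref{kill}, it vanishes for
some $S\neq0$. This completes the induction.
\end{proof}

\begin{ex}
Let $H$ be the Heisenberg group and $N\simeq\bG_a$ its center. Let $t\in N$ act on
$Q=k[\epsilon]/(\epsilon^2)$ by $1+t\epsilon$. This module is stable. An extension of
$Q^{\oplus n}$ to $H$ provides two $k[\epsilon]$-linear operators with commutator
$\epsilon$. Taking traces gives $n\epsilon=0$. Thus $n$ must be divisible by $p$, and
Theorem \ref{stable} is false in characteristic $0$.
\end{ex}

Lastly, Theorem \ref{main} relates the cohomology of any algebraic group to that of a
general linear group by a single exact sequence.

\begin{prop}
Let $H\subset G=GL(V)$ be as in Theorem \ref{main}(2). For every $H$-module $M$ there is
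a natural long exact sequence
\begin{multline*}
\cdots\to H^n(G,\ind_H^GM)\to H^n(H,M)\to H^{n-1}(G,R^1\ind_H^GM)\\
\to H^{n+1}(G,\ind_H^GM)\to\cdots.
\end{multline*}
The same holds for any closed subgroup $H\simeq\bG_a$ of any linear algebraic group
$G$.
\end{prop}

\begin{proof}
By Theorems \ref{main} and \ref{dichotomy}, the Grothendieck spectral sequence
$$H^i(G,R^j\ind_H^GM)\ \Rightarrow\ H^{i+j}(H,M)$$
of \cite[I.4.5]{J} is concentrated in the rows $j=0,1$.
\end{proof}

\end{document}
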